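# The complexification conjecture for Beurling–Fourier algebras: counterexamples, and a proof for nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a Beurling–Fourier algebra $A(G,W)$ has been expected to lie in the complexification of $G$. We show that this fails for the $ax+b$ group, for every noncompact connected semisimple Lie group, and for the motion groups $E(n)$, $n\ge3$. On these groups the spectrum can be infinite-dimensional. In the semisimple case this happens even for a weight of at most linear growth. We also prove the conjecture for all weights on all nilpotent Lie groups. Together these results decide the conjecture for all connected Lie groups that are exponential solvable, complex or reductive.

## 1. Introduction

Let $G$ be a second countable Lie group with Lie algebra $\mathfrak g$. Let $\lambda$ be its left regular representation on $H=L^2(G)$, and let $\Gamma$ be the coproduct of $VN(G)$. A *weight inverse* is a positive injective $\omega\in VN(G)$ with
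$$\omega^2\otimes\omega^2\le\Gamma(\omega^2),\tag{1}$$
and $W=\omega^{-1}$ is called a *weight*. These are exactly the bounded below weights of Ghandehari, Lee, Ludwig, Spronk and Turowska [GLLST].

The *Beurling–Fourier algebra* $A(G,W)$ consists of the functions $u=\langle\lambda(\cdot)\omega\xi,\eta\rangle$, with norm $\|u\|=\|\langle\lambda(\cdot)\xi,\eta\rangle\|_{A(G)}$. It is a Banach algebra under pointwise multiplication. Its dual is $VN(G)$, where $\sigma\in VN(G)$ takes the value $\langle\sigma\xi,\eta\rangle$ at $u$.

For a unitary representation $\pi$ and $(g,X)\in G\times\mathfrak g$, put
$$\pi(g,X)=\pi(g)\,e^{i\partial\pi(X)}.$$
Call a character $\sigma$ of $A(G,W)$ a *complex point* if $\sigma=\lambda(g,X)\omega$ for some $(g,X)$. Such a character evaluates the analytic continuation of $u$ at $g\exp(iX)$. Work on the spectrum of $A(G,W)$ has been guided by the following statement.

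**Complexification conjecture.** *For every weight $W$, every character of $A(G,W)$ is a complex point.*

### Previous results

The abelian case is classical; see [SZ] for a recent treatment. Ludwig, Spronk and Turowska [LST] treated central weights on compact groups.

The paper [GLLST] treated compact Lie groups, and particular families of weights on the Heisenberg group, its reduced version, $E(2)$ and $\widetilde E(2)$. It showed that the polynomial weights $C(1-\Delta)^m$ give spectrum $G$. It asked for a unified method, and for the spectra on the $ax+b$ group and on semisimple groups.

The strongest general results are those of Giselsson and Turowska [GT]. They proved the conjecture for [SIN] groups, which include compact and discrete groups. On arbitrary groups they proved it for weights extended from abelian or compact subgroups. Their proofs rest on the identity $S(\sigma)\sigma=S(\omega)\omega$, where $S$ is the antipode, and they conjecture that this identity always holds.

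Lee and Lee [LL] realized characters as evaluations on analytic subalgebras, for weights extended from abelian subgroups. Their results are global on simply connected nilpotent groups and on the $ax+b$ group.

### New results

Consider the following condition on $G$.

> $(*)$ For some $X\in\mathfrak g$, the operator $\operatorname{ad}X$ has an eigenvalue off the imaginary axis, or a Jordan block of size at least two with nonzero eigenvalue.

Let $\mathbb B$ be the closed unit ball of $\ell^2$ with the weak topology. Let $\Delta$ be the Laplacian of $\lambda$ associated with a basis of $\mathfrak g$.

**Theorem A.** *If $G$ satisfies $(*)$, there is a weight $W$ with the following properties.*

1. *There is a continuous injection $G\times(\mathbb B\setminus\{0\})\to\operatorname{Spec}A(G,W)$ whose image contains no complex point. For each $\sigma$ in the image, $\sigma W$ vanishes on a dense subspace of $L^2(G)$.*
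2. *Products do not span a dense subspace of $A(G,W)$.*

*Every connected nonamenable $G$ satisfies $(*)$. For such $G$ one can also arrange the following.*

3. *The operator $W(1-\Delta)^{-1/2}$ is bounded. Moreover $\omega$ is a multiplier of $C_r^*(G)$, and $\omega C_r^*(G)$ is dense in $C_r^*(G)$.*

By part 1 the spectrum contains a Hilbert cube. It therefore embeds in no finite-dimensional manifold, whichever complexification of $G$ one uses. These characters $\sigma$ are not injective, so they also violate the identity conjectured in [GT].

Part 3 shows that the conjecture fails under the stricter definition of a weight used in [ORS] and [AGST]. It also shows that the theorem of [GLLST] on polynomial weights does not extend to weights that are merely dominated by polynomial ones.

**Theorem B.** *Suppose that $G$ is nilpotent, or more generally that $G/Z_n(G)$ is compact for some term $Z_n(G)$ of the upper central series. Let $W$ be any weight. Then*
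$$C_W=\{X\in\mathfrak g:\ \operatorname{dom}W\subset\operatorname{dom}e^{i\partial\lambda(X)}\}$$
*is compact and star-shaped about $0$, and $(g,X)\mapsto\lambda(g,X)W^{-1}$ is a homeomorphism of $G\times C_W$ onto $\operatorname{Spec}A(G,W)$.*

To my knowledge, this is new even for the Heisenberg group.

**Corollary C.** *Let $G$ be connected.*

1. *If $G$ is exponential solvable or complex, the conjecture holds for $G$ if and only if $G$ is nilpotent.*
2. *If $G$ is reductive, it holds if and only if $G/Z(G)$ is compact.*
3. *It fails whenever $G$ has exponential volume growth. It also fails for $E(n)$, $n\ge3$.*

Some groups satisfy neither hypothesis. The simplest is $E(2)$, for which the conjecture with arbitrary weights is not decided here.

The weight in Theorem A is defined through its domain. This consists of functions whose translates along a sparse sequence have a convergent asymptotic expansion, in a weak sense. Evaluating the expansion gives the new characters. Weak expansions cannot usually be multiplied, and the estimate of Section 3 is what makes this possible. Theorem B rests on the fact that every weight descends to a weight on each central quotient.

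## 2. Preliminaries

Representations are unitary, strongly continuous, and act on separable Hilbert spaces. A representation of a quotient of $G$ is also regarded as one of $G$. We write $\rho$ for the right regular representation, so that $VN(G)=\rho(G)'$.

We use Douglas' lemma freely. It says that $aa^*\le Cbb^*$ if and only if $a=bL$ with $\|L\|^2\le C$, and that such a $C$ exists if and only if $\operatorname{ran}a\subset\operatorname{ran}b$. Thus (1) says that $\omega\otimes\omega=\Gamma(\omega)\Omega$ for a contraction $\Omega$.

For a representation $\pi$, define on $H_\pi\otimes H=L^2(G;H_\pi)$
$$(U_\pi\zeta)(t)=\pi(t)^{-1}\zeta(t),\qquad \Gamma_\pi(x)=U_\pi^*(1\otimes x)U_\pi\quad(x\in VN(G)).$$
Then $\Gamma_\pi(\lambda(g))=\pi(g)\otimes\lambda(g)$, and $\Gamma_\lambda=\Gamma$. Put $U=U_\lambda$. When several groups occur, $\Gamma_\pi(x)$ is formed on the group whose von Neumann algebra contains $x$.

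The functional $x\mapsto\langle\Gamma_\pi(x)\zeta,\zeta'\rangle$ is normal. Hence
$$\langle\Gamma_\pi(\lambda(\cdot)\omega)\zeta,\zeta'\rangle\in A(G,W),\ \text{ and $\sigma$ takes on it the value }\langle\Gamma_\pi(\sigma)\zeta,\zeta'\rangle.\tag{2}$$
In particular, as in [GLLST], the characters are the nonzero $\sigma\in VN(G)$ with $\Gamma(\sigma)\Omega=\sigma\otimes\sigma$.

If $D_1,D_2$ are Hilbert spaces continuously embedded in $H$, we regard their Hilbert tensor product as a subspace of $H\otimes H$.

**Lemma 1.** *Let $\iota:D\hookrightarrow H$ be a dense, continuously embedded Hilbert space on which $\rho$ acts by unitaries. Suppose that $U$ maps $D\otimes D$ boundedly into $H\otimes D$. Then some positive multiple $\omega$ of $(\iota\iota^*)^{1/2}$ is a weight inverse, and $\omega H=D$.*

*If $T:D\to H$ is bounded and nonzero, commutes with $\rho$, and satisfies*
$$(1\otimes T)U=U(T\otimes T)\quad\text{on }D\otimes D,\tag{3}$$
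*then $T\omega$ is a character of $A(G,\omega^{-1})$.*

*Proof.* Rescale the norm of $D$ so that $U:D\otimes D\to H\otimes D$ is contractive. Then $\omega=(\iota\iota^*)^{1/2}$ is injective and commutes with $\rho$. By polar decomposition it maps $H$ unitarily onto $D$. So
$$\Omega=U^*(1\otimes\omega)^{-1}U(\omega\otimes\omega)$$
is a contraction, and $\Gamma(\omega)\Omega=\omega\otimes\omega$. For $\sigma=T\omega\in VN(G)$ we get $\Gamma(\sigma)\Omega=U^*(1\otimes T)U(\omega\otimes\omega)=\sigma\otimes\sigma$. ∎

## 3. An averaging estimate

Assume $(*)$, and put $\mathfrak g^1=(\operatorname{ad}X)^{\dim\mathfrak g}\mathfrak g$. On this space $\operatorname{ad}X$ is invertible. By $(*)$ there is $Y\in\mathfrak g^1$ whose orbit $Y_t=e^{-t\operatorname{ad}X}Y$ is unbounded. Set
$$u_t=\lambda(\exp tX),\qquad P_t=i\partial\lambda(Y_t)=u_t^*P_0u_t.$$

**Lemma 2.** *There is an even continuous function $m:\mathbb R\to(0,1]$, decreasing to $0$ on $[0,\infty)$, such that*
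$$\int_0^1m(y+P_t)^2\,dt\le8\,m(y)^2\qquad(y\in\mathbb R).\tag{4}$$

*Proof.* Consider the positive operators
$$B_y=\int_0^1\big(1+(y+P_t)^2\big)^{-1}dt=\int_0^1\!\!\int_{\mathbb R}\tfrac12e^{-|s|}e^{-isy}\lambda(\exp sY_t)\,ds\,dt.$$
We first show that $\|B_y\|\to0$ as $|y|\to\infty$. We use convolution powers to gain absolute continuity, in the spirit of Ricci and Stein [RS].

Let $\mathfrak k$ be the Lie algebra generated by the $Y_t$, $0<t<1$. Let $K$ be the corresponding connected Lie subgroup, with its own Lie topology. If $p$ is the characteristic polynomial of $-\operatorname{ad}X$ on $\mathfrak g^1$, then
$$p(d/dt)(Y_t,1)=(0,p(0))\ne0.$$
So the vectors $(Y_t,1)$, $0<t<1$, generate the Lie algebra $\mathfrak k\oplus\mathbb R$. Their one-parameter subgroups therefore generate $K\times\mathbb R$ as an abstract group. In other words, the images of the real analytic maps
$$\Pi_n:(\mathbb R\times(0,1))^n\to K\times\mathbb R,\qquad (s_l,t_l)_l\mapsto\Big(\prod_l\exp s_lY_{t_l},\ \sum_ls_l\Big)$$
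cover $K\times\mathbb R$.

By Sard's theorem, some $\Pi_n$ is a submersion at some point. By analyticity it is a submersion almost everywhere. Hence it pushes $\prod_l\frac12e^{-|s_l|}ds_l\,dt_l$ forward to a measure with a density $F\in L^1(K\times\mathbb R)$. The Riemann–Lebesgue lemma and dominated convergence give
$$\|B_y\|^n=\|B_y^n\|\le\int_K\Big|\int_{\mathbb R}F(k,s)e^{-isy}ds\Big|\,dk\longrightarrow0.$$

We can therefore choose $0=r_0<r_1<\cdots\to\infty$ such that
$$\Big\|\int_0^11_{[-r_n,r_n]}(y+P_t)\,dt\Big\|\le2^{-n}\qquad\text{for }|y|\ge r_{n+1}.$$
Let $m^2$ be the piecewise linear function with $m(\pm r_n)^2=2^{-n}$. Then $m^2\le2^{-n}+1_{[-r_n,r_n]}$. For $r_{n+1}\le|y|\le r_{n+2}$, the left side of (4) is thus at most $2\cdot2^{-n}\le8m(y)^2$. For $|y|\le r_1$, (4) is trivial. ∎

Put $m_s=m(P_s)=u_s^*m_0u_s$. These are injective positive contractions in $VN(G)$.

**Lemma 3.** *There is a sequence $\tau_n$ such that $m_{\tau_n-s}\to0$ strongly for every $s\in\mathbb R$.*

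*Proof.* Since $m_{\tau-s}=u_sm_\tau u_s^*$, we may take $s=0$. Choose $\tau_n$ with $R_n=|Y_{\tau_n}|\to\infty$ and $Y_{\tau_n}/R_n\to Y_\infty\in\mathfrak g^1\setminus\{0\}$.

Each $\operatorname{ad}Y_t$ is conjugate to $\operatorname{ad}Y$, so $\operatorname{ad}Y_\infty$ is nilpotent. It is nonzero because $[X,Y_\infty]\ne0$. Thus $\exp(\mathbb RY_\infty)$ is not relatively compact. Coefficients of $\lambda$ vanish at infinity, so this subgroup fixes no nonzero vector. That is, $i\partial\lambda(Y_\infty)$ has trivial kernel.

Let $\nu_n$ be the spectral measure of $P_{\tau_n}/R_n$ in a vector $\xi$. By Lévy's continuity theorem, $\nu_n$ converges weakly to the corresponding measure for $i\partial\lambda(Y_\infty)$, which has no atom at $0$. Hence $\|m_{\tau_n}\xi\|^2=\int m(R_nx)^2d\nu_n(x)\to0$. ∎

Let $V=\operatorname{dom}\partial\lambda(X)$, with $\|\xi\|_V^2=\|\xi\|^2+\|\partial\lambda(X)\xi\|^2$. Both $u_t$ and $\rho$ act unitarily on $V$. Differentiating
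$$(1\otimes u_t)U=U(u_t\otimes u_t)\tag{5}$$
shows that $U:V\otimes V\to H\otimes V$ is bounded.

**Proposition 4.** *For all $s\in\mathbb R$ and $\zeta\in V\otimes V$,*
$$\|(1\otimes m_s)U\zeta\|\le4\min\big\{\|(m_s\otimes1)\zeta\|_{H\otimes V},\ \|(1\otimes m_s)\zeta\|_{V\otimes H}\big\}.\tag{6}$$

*Proof.* The left side equals $\|\Gamma(m_s)\zeta\|$. Since $\Gamma$ is invariant under the flip, it suffices to prove the first bound. Conjugating by $u_s\otimes u_s$, we may take $s=0$.

We have $(1\otimes u_t)^*\Gamma(m_0^2)(1\otimes u_t)=m(P_0\otimes1+1\otimes P_t)^2$. Diagonalize $P_0$ in the first factor and apply (4). This gives
$$\int_0^1\|\Gamma(m_0)(1\otimes u_t)\eta\|^2dt\le8\|(m_0\otimes1)\eta\|^2\qquad(\eta\in H\otimes H).$$
Put $\zeta'=(1\otimes\partial\lambda(X))\zeta$. Integration by parts gives $\zeta=\int_0^1(1\otimes u_t)(\zeta-(1-t)\zeta')\,dt$. Therefore
$$\|\Gamma(m_0)\zeta\|\le\sqrt8\,\big(\|(m_0\otimes1)\zeta\|+\|(m_0\otimes1)\zeta'\|\big)\le4\|(m_0\otimes1)\zeta\|_{H\otimes V}.\qquad∎$$

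## 4. Proof of Theorem A

### 4.1. Two ideals of $V$

Put $\varepsilon_1=\frac12$ and $\varepsilon_{k+1}=2^{-k}\varepsilon_k^k$. Then $\sum_i\varepsilon_i\le1$ and $\sum_{i>k}\varepsilon_i\le2\varepsilon_{k+1}$.

Fix a sequence $(\xi_l)$ in $V$ that is dense in $H$. Let $t_0=0$. By Lemma 3 we can choose $t_1,t_2,\dots$ successively so that
$$\|m_{t_k-t_i}\xi_l\|\le2^{-k}\varepsilon_{k+1}\qquad(0\le i<k,\ l\le k).\tag{7}$$
Let $I$ and $J$ be the Hilbert spaces of those $\xi\in V$ for which the following norms are finite:
$$\|\xi\|_I^2=\|\xi\|_V^2+\sum_{1\le i<k}\varepsilon_{k+1}^{-2}\|m_{t_k-t_i}\xi\|^2,\qquad
\|\xi\|_J^2=\|\xi\|_V^2+\sum_{k\ge1}\varepsilon_k^{-2k}\|m_{t_k}\xi\|^2.$$
The first sum runs over all pairs $i<k$.

By (7), both spaces contain every $\xi_l$, so both are dense in $H$. The representation $\rho$ acts unitarily on both. Applying (6) term by term shows that the maps
$$U:I\otimes I\to H\otimes I,\qquad U:J\otimes V\to H\otimes J,\qquad U:V\otimes J\to H\otimes J\tag{8}$$
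are bounded.

### 4.2. Holomorphic germs at infinity

Let $\mathcal K$ be the Hilbert space of functions on $\mathbb B$ with reproducing kernel $\kappa(z,w)=\sum_{n\ge1}n^{-2}\langle z,w\rangle^n$. Its elements are the uniformly convergent series
$$f(z)=\sum_{n\ge1}n^{-1}\langle z^{\otimes n},f_n\rangle,\qquad\sum_n\|f_n\|^2<\infty.$$
They are weakly continuous and holomorphic on each disc through $0$. They satisfy $|f(z)|\le2|z|\,\|f\|$, and they include the continuous linear functionals.

Since $\sum_{a+b=n}a^{-2}b^{-2}\le16n^{-2}$, the kernel $16\kappa-\kappa^2$ is positive definite. Hence pointwise multiplication is a bounded map $\mathcal K\otimes\mathcal K\to\mathcal K$.

Let $\mathcal F=I\otimes\mathcal K$, a space of $I$-valued functions on $\mathbb B$. Let $e_z:\mathcal F\to I$ be evaluation at $z$. Tensoring multiplication with the first map in (8) gives a bounded map $M:\mathcal F\otimes\mathcal F\to H\otimes\mathcal F$ with
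$$(1\otimes e_z)M=U(e_z\otimes e_z).\tag{9}$$

Choose unit vectors $v_k\in\ell^2$ so that every member of some dense subset of the unit sphere occurs infinitely often. Put $z_k=\varepsilon_kv_k$. Define maps $\mathcal F\to V$ by
$$\Phi_iF=u_{-t_i}F(z_i),\qquad\Phi=\sum_{i\ge1}\Phi_i.$$
They commute with $\rho$, and $\|\Phi_i\|\le2\varepsilon_i$.

We have $\|m_{t_k}\Phi_iF\|=\|m_{t_k-t_i}F(z_i)\|$. For $i<k$ this is at most $2\varepsilon_i\varepsilon_{k+1}\|F\|$, by the definition of $I$. For $i>k$ it is at most $2\varepsilon_i\|F\|$. Hence
$$\sum_{i\ne k}\|m_{t_k}\Phi_i\|_{\mathcal F\to H}\le6\varepsilon_{k+1}.\tag{10}$$

The next lemma says that, modulo $J$, the map $\Phi$ is injective and multiplicative.

**Lemma 5.**

(a) *If $\Phi F\in J$, then $F=0$.*

(b) *The operator $R=U(\Phi\otimes\Phi)-(1\otimes\Phi)M$ maps $\mathcal F\otimes\mathcal F$ boundedly into $H\otimes J$.*

*Proof.* (a) By (10) and the definition of $J$,
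$$\|m_0F(z_k)\|=\|m_{t_k}\Phi_kF\|\le\varepsilon_k^k\|\Phi F\|_J+6\varepsilon_{k+1}\|F\|=O(\varepsilon_k^k).$$
Suppose $v_k=v$ for infinitely many $k$. Then the holomorphic function $\tau\mapsto m_0F(\tau v)$ vanishes to infinite order at $0$, so it is zero. Such $v$ are dense in the sphere, and $m_0$ is injective. Thus $F=0$.

(b) By (5) and (9), $(1\otimes\Phi_i)M=U(\Phi_i\otimes\Phi_i)$. Hence
$$R=\sum_{i\ne j}U(\Phi_i\otimes\Phi_j),$$
and the series converges in norm as maps into $H\otimes V$. Fix $k$. In each term at least one of $i,j$ differs from $k$. Apply (6) with $m_{t_k}$ on that factor. By (10),
$$\|(1\otimes m_{t_k})R\|\le8\Big(\sum_{i\ne k}\|m_{t_k}\Phi_i\|\Big)\Big(\sum_j\|\Phi_j\|\Big)\le96\,\varepsilon_{k+1}=96\cdot2^{-k}\varepsilon_k^k.$$
So $\sum_k\varepsilon_k^{-2k}\|(1\otimes m_{t_k})R\|^2<\infty$, which proves (b). ∎

### 4.3. The weight and its characters

By Lemma 5(a), the sum $D=J+\Phi\mathcal F$ is direct. Give it the norm
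$$\|\xi+\Phi F\|_D^2=\|\xi\|_J^2+\|F\|^2.$$
Then $D$ is a Hilbert space, continuously embedded in $V$ and dense in $H$. The representation $\rho$ acts unitarily on it. There is an orthogonal decomposition
$$D\otimes D=(J\otimes D)\oplus(\Phi\mathcal F\otimes J)\oplus(\Phi\mathcal F\otimes\Phi\mathcal F).$$
By (8), $U$ maps the first two summands boundedly into $H\otimes J$. On the third we have
$$U(\Phi\otimes\Phi)=(1\otimes\Phi)M+R,\tag{11}$$
which is bounded into $H\otimes D$ by Lemma 5(b). Lemma 1 now gives a weight $W=\omega^{-1}$ with domain $D$.

For $z\in\mathbb B$ define $T_z:D\to H$ by
$$T_z(\xi+\Phi F)=F(z)\qquad(\xi\in J,\ F\in\mathcal F).$$
This map is bounded and commutes with $\rho$. It is nonzero if $z\neq0$. On the first two summands of $D\otimes D$, both sides of (3) vanish. On the third, (3) follows from (11) and (9), because $(1\otimes T_z)R=0$.

Thus $\sigma_z=T_z\omega$ is a character for $z\ne0$. So is $\lambda(g)\sigma_z$ for each $g\in G$.

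The operator $\lambda(g)\sigma_zW=\lambda(g)T_z$ vanishes on the dense subspace $J$. Every $\lambda(g',X')$ is injective, so $\lambda(g)\sigma_z$ is not a complex point.

The map $(g,z)\mapsto\lambda(g)\sigma_z$ is weak\* continuous, because each $F\in\mathcal F$ is continuous from $\mathbb B$ to $H$. For $\xi\in I$ and $f\in\mathcal K$ we have
$$\lambda(g)T_z\Phi(\xi\otimes f)=f(z)\lambda(g)\xi.$$
Since $I$ is dense and distinct operators $\lambda(g)$ are not proportional, the character determines both $g$ and $z$. This proves part 1.

For a unit vector $v$ we have $\sigma_{\tau v}=\tau\sigma'+O(\tau^2)$ as $\tau\to0$, with $\sigma'\ne0$. By multiplicativity, $\sigma_{\tau v}$ is $O(\tau^2)$ on each product. So $\sigma'$ annihilates all products. This proves part 2.

### 4.4. Nonamenable groups

A connected Lie group is amenable exactly when it is compact modulo its radical. Equivalently, its Lie algebra contains no copy of $\mathfrak{sl}_2(\mathbb R)$.

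Let $G$ be connected and nonamenable. Choose $X$ and $Y\neq0$ in such a copy with $[X,Y]=-Y$. Then $(*)$ holds, and $m_t=m(e^tP_0)$ decreases as $t$ increases.

Write $\mathcal C=C_r^*(G)$. Each $m_t$ is a norm limit of operators $\lambda(\mu)$ with $\mu$ a finite measure, so it is a multiplier of $\mathcal C$. Put $c=(1-\Delta)^{-1/2}$. The heat kernel formula for $c^2$ shows that $c\in\mathcal C$. Also $c\,\mathcal C$ is dense in $\mathcal C$, because it contains $\lambda(C_c^\infty(G))$. We claim that
$$\|m_ta\|\to0\quad\text{as }t\to+\infty,\qquad a\in\mathcal C.\tag{12}$$

Let $\pi$ be weakly contained in $\lambda$. Suppose that $\exp(\mathbb RY)$ fixes a nonzero vector of $\pi$. By the Mautner phenomenon [M], a vector fixed by a nontrivial unipotent one-parameter subgroup of the universal cover of $SL_2(\mathbb R)$ is fixed by that whole group. So the vector is fixed by the closure $L$ of the analytic subgroup attached to our copy of $\mathfrak{sl}_2(\mathbb R)$.

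Since $\lambda|_L$ is a multiple of the regular representation of $L$, Hulanicki's criterion makes $L$ amenable. This is a contradiction. Hence $\pi(m_t)\to0$ strongly for every such $\pi$.

The continuous functions $\psi\mapsto\psi(cm_t^2c)$ therefore decrease pointwise to $0$ on the compact quasi-state space of $\mathcal C$. Dini's theorem gives $\|m_tc\|\to0$, and (12) follows.

We now add requirements to the inductive choice of $t_k$. First require $\|m_{t_k}c\|\le\varepsilon_{k+1}$. Since $cH\subset V$, this gives $cH\subset J\subset\omega H$. So $Wc$ is bounded, and $c^2\le C\omega^2$.

Each of $\|\xi\|_I^2$ and $\|\xi\|_J^2$ has the form $\|\xi\|_V^2+\sum_k\langle p_k\xi,\xi\rangle$, where respectively
$$p_k=\varepsilon_{k+1}^{-2}\sum_{i=1}^{k-1}m_{t_k-t_i}^2\qquad\text{or}\qquad p_k=\varepsilon_k^{-2k}m_{t_k}^2.$$
In either case put $b_0=(1-\partial\lambda(X)^2)^{-1}$ and
$$b_k=(b_0^{-1}+p_1+\dots+p_k)^{-1}=b_0^{1/2}\big(1+b_0^{1/2}(p_1+\dots+p_k)b_0^{1/2}\big)^{-1}b_0^{1/2}.$$
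These are contractive multipliers of $\mathcal C$. By (12), we may take $t_k$ so large that $\|p_kb_{k-1}c\|\le2^{-k}$ in both cases. Since $b_{k-1}-b_k=b_kp_kb_{k-1}$, the sequence $b_kc$ then converges in $\mathcal C$.

By the monotone convergence theorem for increasing closed forms [S], $b_k$ converges strongly to $b_I=\iota_I\iota_I^*$, respectively $b_J=\iota_J\iota_J^*$. Here $\iota_I,\iota_J$ are the inclusions into $H$. These limits are self-adjoint and multiply $c\,\mathcal C$ into $\mathcal C$, so they are multipliers.

Up to a positive constant, $\omega^2$ equals the norm convergent sum
$$b_J+\sum_{i,j}\kappa(z_i,z_j)\,u_{-t_i}b_Iu_{t_j}.$$
Thus $\omega$ is a multiplier. Since $c^2\le C\omega^2$, it is injective in every nondegenerate representation of $\mathcal C$. Hence $\omega\mathcal C$ is dense. This proves part 3 and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

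### 5.1. Extending a character to other representations

In this subsection $G$ and $W$ are arbitrary. Fix a character $\varphi$ of $A(G,W)$, represented by $\sigma\in VN(G)$. Let $\mathcal M$ be the algebra of functions $v$ with $vA(G,W)\subset A(G,W)$. The character extends uniquely to $\mathcal M$, by the rule $\varphi(vu)=\varphi(v)\varphi(u)$.

For a representation $\pi$, let $E_\pi$ be the linear space of vectors $\xi\in H_\pi$ for which there is a bounded $L:H\to H_\pi\otimes H$ with
$$\xi\otimes\omega a=\Gamma_\pi(\omega)La\qquad(a\in H).$$
Equivalently, $\xi\xi^*\otimes\omega^2\le C\,\Gamma_\pi(\omega^2)$ for some $C$, where $\xi\xi^*=\langle\cdot,\xi\rangle\xi$. This space does not depend on $\varphi$.

For $\xi\in E_\pi$, formula (2) shows that $\langle\pi(\cdot)\xi,\eta\rangle\in\mathcal M$ for all $\eta$. It also shows that there is a vector $T_\pi\xi\in H_\pi$ with
$$\langle T_\pi\xi,\eta\rangle=\varphi(\langle\pi(\cdot)\xi,\eta\rangle),\qquad T_\pi\xi\otimes\sigma a=\Gamma_\pi(\sigma)La.\tag{13}$$
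In particular, $\omega H\subset E_\lambda$ and $T_\lambda\omega=\sigma$.

**Lemma 6.**

(a) *If $\theta$ is a bounded intertwiner from $\pi$ to $\pi'$, then $\theta E_\pi\subset E_{\pi'}$, and $T_{\pi'}\theta=\theta T_\pi$ on $E_\pi$.*

(b) *If $\xi\in E_\pi$ and $\eta\in E_{\pi'}$, then $\xi\otimes\eta\in E_{\pi\otimes\pi'}$, and $T_{\pi\otimes\pi'}(\xi\otimes\eta)=T_\pi\xi\otimes T_{\pi'}\eta$.*

(c) *Let $\pi=\int^\oplus\pi_x$. Let $b=\int^\oplus b_x$ be bounded and positive, with $b^2\otimes\omega^2\le\Gamma_\pi(\omega^2)$. Then $\operatorname{ran}b\subset E_\pi$, and $\operatorname{ran}b_x\subset E_{\pi_x}$ for almost every $x$. Moreover $T_\pi b$ is the bounded decomposable operator $\int^\oplus T_{\pi_x}b_x$.*

*Proof.* Part (a) follows from $(\theta\otimes1)\Gamma_\pi(x)=\Gamma_{\pi'}(x)(\theta\otimes1)$.

For (b), we have
$$\xi\xi^*\otimes\eta\eta^*\otimes\omega^2\le C(\mathrm{id}\otimes\Gamma_{\pi'})(\xi\xi^*\otimes\omega^2)\le C'\,\Gamma_{\pi\otimes\pi'}(\omega^2).$$
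The formula for $T_{\pi\otimes\pi'}$ expresses the multiplicativity of $\varphi$ on $\mathcal M$.

For (c), write $b\otimes\omega=\Gamma_\pi(\omega)L$ with $L$ a contraction. The operator $\Gamma_\pi(\omega)=\int^\oplus\Gamma_{\pi_x}(\omega)$ is injective, so $L$ commutes with the diagonal operators. Thus $L=\int^\oplus L_x$, and $b_x\otimes\omega=\Gamma_{\pi_x}(\omega)L_x$ almost everywhere. By (13),
$$T_\pi b\otimes\sigma=\Gamma_\pi(\sigma)L,\qquad T_{\pi_x}b_x\otimes\sigma=\Gamma_{\pi_x}(\sigma)L_x.$$
Apply to the second factor a vector functional that equals $1$ at $\sigma$. ∎

### 5.2. Weights descend to central quotients

**Proposition 7.** *Let $\omega$ be a weight inverse on $G$, and let $Z$ be a closed central subgroup. Let $\lambda'$ be the regular representation of $G'=G/Z$ on $H'$. There is a weight inverse $\omega'$ on $G'$ with the following properties.*

(a) *Let $\pi$ be a representation of $G'$ and let $0\le b\in B(H_\pi)$. If $b\otimes\omega^2\le\Gamma_\pi(\omega^2)$, then $b\otimes\omega'^2\le\Gamma_\pi(\omega'^2)$.*

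(b) *Let $G$ be a quotient of a Lie group $\widetilde G$ and let $0\le x\in VN(\widetilde G)$. If $\omega^2\otimes x\le\Gamma_\lambda(x)$, then $\omega'^2\otimes x\le\Gamma_{\lambda'}(x)$.*

*Proof. Step 1: construction.* Choose positive definite $\psi_i\in C_c(Z)$ with $\psi_i(e)=1$ and $\psi_i\to1$ locally uniformly. Put
$$k_i=\int_Z\psi_i(z)\lambda(z)\,dz\ge0,\qquad(Qf)(tZ)=\int_Zf(tz)\,dz\quad(f\in C_c(G)).$$
With compatible Haar measures, $\langle k_if,f'\rangle\to\langle Qf,Qf'\rangle$ and $\langle k_if,f\rangle\le\|Q|f|\|^2$.

Fix a free ultrafilter $\mathcal U$. For a Hilbert space $K$, the rule $a\otimes Qf\mapsto(a\otimes k_i^{1/2}f)_i$ defines an isometry of $K\otimes H'$ into the ultrapower of $K\otimes H$. Compression by it gives a unital completely positive map
$$\Psi_K:B(K\otimes H)\to B(K\otimes H').$$
This map applies $\Psi=\Psi_{\mathbb C}$ to each matrix entry with respect to $K$. It can equally be formed with $K$ as the second factor.

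Consider right translations, the operators $\lambda(\mu)$ for compactly supported measures $\mu$, and multiplications by functions in $C_b(G')$. Each of these commutes with $k_i$, preserves $C_c(G)$, and is intertwined by $Q$ with the corresponding operator on $H'$. So $\Psi$ sends each to that operator.

Taking matrix entries gives two consequences. In the setting of (a), $\Psi_{H_\pi}$ sends the unitary $U_\pi$ formed on $G$ to the one formed on $G'$. In the setting of (b), $\Psi_{L^2(\widetilde G)}$ sends $U_\lambda$ to $U_{\lambda'}$, both formed on $\widetilde G$.

If a unital completely positive map $\Psi$ sends a unitary $v$ to a unitary, then $\Psi(v^*yv)=\Psi(v)^*\Psi(y)\Psi(v)$ for all $y$, by Choi's multiplicative domain theorem. Hence
$$\omega'=\Psi(\omega^2)^{1/2}$$
commutes with right translations and satisfies (a) and (b). Applying (b) with $x=\omega^2$, and then (a) with $b=\omega'^2$, gives (1) for $\omega'$. It remains to prove that $\omega'$ is injective.

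*Step 2: $\omega'\ne0$.* Decompose $\lambda=\int^\oplus_{\widehat Z}\lambda_\chi\,d\chi$, where $\lambda_\chi=\operatorname{Ind}_Z^G\chi$. The operator $k_i$ acts on the fibre at $\chi$ by a scalar $h_i(\chi)$. The $h_i$ are probability densities converging weakly to the point mass at $1$.

For $f_1,f_2\in C_c(G)$ put $\mu_l(\chi)=\|(\omega f_l)_\chi\|^2$. Since $\omega C_c(G)$ is dense in $H$, we can choose $f_1,f_2$ with
$$(\mu_1*\mu_2)(1)=\int\mu_1(\chi)\mu_2(\chi^{-1})\,d\chi>0.$$
Put $F_s(t)=f_1(ts)f_2(t)$, so that $U(f_1\otimes f_2)(s,\cdot)=F_s$. The positive operator $\Gamma(k_i)$ is central in $VN(G\times G)$. Multiply (1) by it and evaluate at $f_1\otimes f_2$. This gives
$$\int_{\widehat Z}h_i\cdot(\mu_1*\mu_2)\,d\chi\le\int_G\langle k_i\omega^2F_s,F_s\rangle\,ds.$$

The function $\mu_1*\mu_2$ is lower semicontinuous, so the left side has positive lower limit. On the right, the integrands have a common compact support in $s$. They are uniformly bounded and equicontinuous, by the bound $\langle k_if,f\rangle\le\|Q|f|\|^2$. So along $\mathcal U$ they converge uniformly to $\|\omega'QF_s\|^2$. Therefore $\omega'\ne0$.

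*Step 3: injectivity.* By Lemma 6(c) with $b=\omega$, the space $E_{\lambda_\chi}$ is dense for almost every $\chi$. Choose $\chi$ such that this holds for both $\chi$ and $\chi^{-1}$. The representation
$$\lambda_\chi\otimes\lambda_{\chi^{-1}}\cong\operatorname{Ind}_Z^G(\chi\otimes\lambda_{\chi^{-1}}|_Z)$$
is a multiple of $\lambda'$. By Lemma 6(a,b), $E_{\lambda'}$ is therefore dense in $H'$.

Let $N=\overline{\omega'H'}$. Apply (a) to a small multiple of $\xi\xi^*$, for each $\xi\in E_{\lambda'}$. This shows that the unitary $U_{\lambda'}$ on $H'\otimes H'$ maps $H'\otimes N$ into itself.

Taking matrix entries, $N$ is invariant under multiplication by $A(G')$, and hence by $L^\infty(G')$. It is also nonzero and invariant under right translations. Thus $N=H'$. ∎

### 5.3. Identifying the character

Assume the hypothesis of Theorem B. Put $G_j=G/Z_j(G)$, with Lie algebra $\mathfrak g_j$ and regular representation $\lambda_j$ on $H_j$. Starting from $\omega_0=\omega$, Proposition 7 gives weight inverses $\omega_j$ on $G_j$.

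From now on, $E_\pi$ and $T_\pi$ refer to the original $G$, $\omega$ and $\varphi$. Iterating parts (b) and (a) of Proposition 7 gives
$$\omega_j^2\otimes\omega^2\le\Gamma_{\lambda_j}(\omega^2),\tag{14}$$
$$\xi\xi^*\otimes\omega_j^2\le C_\xi\,\Gamma_\pi(\omega_j^2)\qquad(\pi\text{ a representation of }G_j,\ \xi\in E_\pi).\tag{15}$$

We also use the following consequence of the spectral theorem. If $\xi,\eta\ne0$ and $\xi\otimes\eta$ lies in the domain of $(\pi\otimes\pi')(g,X)$, then each factor lies in the corresponding domain, and
$$(\pi\otimes\pi')(g,X)(\xi\otimes\eta)=\pi(g,X)\xi\otimes\pi'(g,X)\eta\ne0.\tag{16}$$

**Claim.** *For $0\le j\le n$ there is a unique $(g,X)\in G_j\times\mathfrak g_j$ such that $T_\pi\subset\pi(g,X)$ for every representation $\pi$ of $G_j$.*

*Proof.* We use descending induction on $j$.

The group $G_n$ is compact. By (14) and Lemma 6(a), $E_\pi=H_\pi$ for each of its irreducible representations. So $\varphi$ restricts to a character of the algebra of representative functions on $G_n$. Such characters form the Chevalley complexification of $G_n$, and each has a unique polar decomposition $g\exp(iX)$ [BtD, III.8]. This proves the claim for irreducible $\pi$. Lemma 6(a) extends it to direct sums.

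Now assume the claim for $j+1$. Let $Z$ be the centre of $G_j$, so that $G_{j+1}=G_j/Z$. Lift the given pair to $(g,X)\in G_j\times\mathfrak g_j$. Write $\lambda_j=\int^\oplus_{\widehat Z}\lambda_\chi\,d\chi$ and $\omega_j=\int^\oplus_{\widehat Z}\omega_\chi\,d\chi$.

*Representations with a central character.* Consider the set of $\chi\in\widehat Z$ that occur as the central character of some $\pi$ with $E_\pi\ne0$. It is conull by (14) and Lemma 6(c). It is a semigroup by Lemma 6(b). Hence it is all of $\widehat Z$.

Let $\pi,\pi'$ have central characters $\chi,\chi^{-1}$, and take nonzero $\xi\in E_\pi$ and $\eta\in E_{\pi'}$. Then $\pi\otimes\pi'$ factors through $G_{j+1}$. By Lemma 6(b), the induction hypothesis and (16),
$$T_\pi\xi\otimes T_{\pi'}\eta=\pi(g,X)\xi\otimes\pi'(g,X)\eta\ne0.$$
Keep $\pi'$ and $\eta$ fixed. We obtain a scalar $\gamma(\chi)\ne0$ such that
$$T_\pi\subset\gamma(\chi)\,\pi(g,X)\qquad\text{for every $\pi$ with central character }\chi.$$

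*The scalar.* By Lemma 6(b), $\gamma:\widehat Z\to\mathbb C^\times$ is a homomorphism. Put $a_\chi=e^{i\partial\lambda_\chi(X)}$. For almost every $\chi$,
$$(1+a_\chi)^{-1}\lambda_\chi(g)^{-1}\,T_{\lambda_\chi}\omega_\chi=\gamma(\chi)\,a_\chi(1+a_\chi)^{-1}\omega_\chi.$$
The left side is a measurable field by Lemma 6(c). The operator multiplying $\gamma(\chi)$ is measurable and nonzero. So $\gamma$ is measurable, and therefore continuous.

By Pontryagin duality, $\gamma/|\gamma|$ is evaluation at some $z_0\in Z$. Likewise $t\mapsto|\gamma|^{-it}$ corresponds to a one-parameter subgroup $\exp(tX_0)$ of $Z$. Thus $\gamma(\chi)=\chi(z_0)e^{i\,d\chi(X_0)}$. Replacing $(g,X)$ by $(gz_0,X+X_0)$, we may assume $\gamma=1$. Lemma 6(c) now gives
$$T_{\lambda_j}f=\lambda_j(g,X)f\qquad(f\in\omega_jH_j).\tag{17}$$

*General representations.* Let $\pi$ be any representation of $G_j$. Take $0\ne\xi\in E_\pi$ and $0\ne f\in\omega_jH_j$. The unitary $U_\pi$, formed on $G_j$, identifies $\pi\otimes\lambda_j$ with a direct sum of copies of $\lambda_j$. By (15), each component of $U_\pi(\xi\otimes f)$ lies in $\omega_jH_j$. So (17) and Lemma 6(a,b) give
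$$T_\pi\xi\otimes T_{\lambda_j}f=(\pi\otimes\lambda_j)(g,X)(\xi\otimes f).$$
By (16) and (17), $T_\pi\xi=\pi(g,X)\xi$.

*Uniqueness.* By the induction hypothesis, any other such pair has the form $(gz_0,X+X_0)$, with $z_0\in Z$ and $X_0$ in the Lie algebra of $Z$. Then $\chi(z_0)e^{i\,d\chi(X_0)}=1$ for every $\chi$. Hence $z_0=e$ and $X_0=0$. ∎

Taking $j=0$ gives $\sigma=T_\lambda\omega=\lambda(g,X)\omega$. So every character is a complex point.

The pair $(g,X)$ is determined by $\sigma$. Indeed, the equation $\sigma=\lambda(g,X)\omega$ is (17) for $j=0$. As shown above, this implies $T_\pi\subset\pi(g,X)$ for all $\pi$, so the uniqueness in the Claim applies.

### 5.4. The topology

Write $B_X=i\partial\lambda(X)$. For $X\in C_W$, the operator $\sigma_X=e^{B_X}\omega$ is bounded by the closed graph theorem, and it lies in $VN(G)$. Since $\Gamma(e^{B_X})=e^{B_X}\otimes e^{B_X}$, it is a character. In particular $\|\sigma_X\|\le1$.

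By §5.3, $(g,X)\mapsto\lambda(g)\sigma_X$ is a bijection of $G\times C_W$ onto the spectrum. The set $C_W$ is star-shaped by the spectral theorem.

*Continuity.* Let $X_k\in C_W$ converge to $X$, and let $\sigma$ be a weak\* cluster point of $(\sigma_{X_k})$. For $\phi\in C_c(\mathbb R)$ we have $\phi(B_{X_k})\to\phi(B_X)$ strongly. Hence
$$\langle\sigma\xi,\phi(B_X)\eta\rangle=\langle\omega\xi,e^{B_X}\phi(B_X)\eta\rangle.$$
The vectors $\phi(B_X)\eta$ form a core for $e^{B_X}$. So $X\in C_W$ and $\sigma=\sigma_X$. Thus $C_W$ is closed and the bijection is continuous.

*Compactness.* If the closed star-shaped set $C_W$ were unbounded, it would contain a ray $\mathbb R_+X$ with $X\neq0$. The bound $\|e^{tB_X}\omega\|\le1$ for all $t>0$ would force $B_X\le0$. Complex conjugation on $L^2(G)$ carries $B_X$ to $-B_X$, so $B_X=0$. This is a contradiction, and $C_W$ is compact.

*Properness.* Let $g_k\to\infty$ in $G$ and $X_k\to X$ in $C_W$. Choose $\xi',\eta'$ with $\langle\sigma_X\xi',\eta'\rangle\ne0$. For $\xi,\eta\in H$ and $\zeta=\Omega(\xi\otimes\xi')$,
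$$\langle\lambda(g_k)\sigma_{X_k}\xi,\eta\rangle\,\langle\sigma_{X_k}\xi',\eta'\rangle=\langle\Gamma(\sigma_{X_k})\zeta,\ \lambda(g_k)^{-1}\eta\otimes\eta'\rangle.$$

We show that the right side tends to $0$. Since $\|\sigma_{X_k}\|\le1$, we may approximate and assume that $\zeta,\eta,\eta'$ have compact supports. Every function in $\Gamma(VN(G))\zeta$ is then supported in $\{(s,t):t^{-1}s\in K\}$ for one compact set $K$. So the right side vanishes for large $k$.

Hence $\lambda(g_k)\sigma_{X_k}\to0$ in the weak\* topology. The bijection is therefore proper as well as continuous, so it is a homeomorphism. This proves Theorem B. ∎

## 6. Proof of Corollary C

The positive assertions follow from Theorem B. For the negative ones we check $(*)$.

1. If $\mathfrak g$ is not nilpotent, Engel's theorem gives an $X$ for which $\operatorname{ad}X$ has a nonzero eigenvalue. In an exponential solvable group such an eigenvalue is never purely imaginary. In a complex group we can make it real by multiplying $X$ by a scalar.

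2. If $G$ is reductive and $G/Z(G)$ is not compact, then $\mathfrak g$ contains $\mathfrak{sl}_2(\mathbb R)$.

3. A connected Lie group has polynomial growth if all eigenvalues of every $\operatorname{ad}X$ are purely imaginary [J]. So exponential growth implies $(*)$.

   Finally, let $R_l$ and $N_l$ be the standard rotation and translation generators of $\mathfrak e(3)\subset\mathfrak e(n)$. Put $X=R_3+N_3$, $R=R_1-iR_2$ and $N=N_1-iN_2$. Then $[X,R]=iR+iN$ and $[X,N]=iN$. So $\operatorname{ad}X$ has a nontrivial Jordan block with eigenvalue $i$. ∎
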